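# Steenrod's realization problem modulo torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** So and Stanley proved that every graded monomial ideal ring is the integral cohomology ring of a space modulo torsion, and asked whether the same holds for all connected graded-commutative rings of finite type. We determine exactly which finitely generated evenly graded torsion-free rings are realizable in this sense: they are those whose reductions at almost all primes embed in unstable algebras over the Steenrod algebra. We also prove a realization theorem allowing odd degrees. It shows that every simply connected torsion-free ring of finite rank is realizable, and that in the simply connected case there is no obstruction at any finite set of primes. Finally, we give a ring of rank 15, with classes of degree one, that is not realizable even rationally.

## 1. Introduction

Throughout, graded algebras called $A$ or $F$ are graded-commutative, connected, and free of finite rank in each degree over their ground ring. The ground ring of $A$ is $\mathbb Z$ unless stated otherwise. We call $F$ *finite* if its total rank is finite. We write $F[t]=F[t_1,\dots,t_n]$, where $n\ge0$ and $|t_i|=2$. We call $A$ **realizable** if
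$$A\cong H^*(X;\mathbb Z)/\text{torsion}$$
for some space $X$.

### Previous results

Quillen [Q] showed that every $\mathbb Q$-algebra $A$ with $A^1=0$ is a rational cohomology ring. Over $\mathbb Z$, without dividing by torsion, Andersen and Grodal [AG] settled the case of polynomial rings. Trevisan [Tr] and Bahri–Bendersky–Cohen–Gitler [BBCG] realized monomial ideal rings generated in degree 2.

So and Stanley [SS] proved that every quotient of $\mathbb Z[x_1,\dots,x_m]\otimes\Lambda[y_1,\dots,y_n]$ by monic monomials is realizable, with a ring section $A\to H^*(X;\mathbb Z)$. They asked whether every $A$ is realizable. To my knowledge, theirs is the strongest previous result modulo torsion. Later work such as [Ta, ST] concerns exact realization of special families.

### New results

**Definition.** The ring $A$ is **parametrized at the prime $p$** if there are finitely many graded ring maps $\psi_i:A\to F_i[t]$ such that:

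* each $F_i$ is a finite algebra over the $p$-adic integers $\mathbb Z_p$, with $F_i^1=0$ and with $F_i^d=0$ whenever $d^2\ge p$;
* the induced map $A/p\to\prod_iF_i[t]/p$ is injective.

**Theorem A.** *Let $A$ be finitely generated and concentrated in even degrees. The following are equivalent.*

1. *$A$ is realizable.*
2. *$A$ is realizable by a simply connected CW complex of finite type.*
3. *For all but finitely many $p$, the graded ring $A/p$ embeds in an unstable algebra over the mod $p$ Steenrod algebra.*
4. *$A$ is parametrized at all but finitely many primes.*

In (3), the image need not be closed under Steenrod operations. The next theorem requires neither even grading nor finite generation.

**Theorem B.** *Let $A^1=0$ and let $R\subset\mathbb Q$ be a subring. Suppose $A$ is parametrized at all but finitely many of the primes that are not invertible in $R$. Then there is a simply connected CW complex $X$ of finite type with $H^*(X;R)/\text{torsion}\cong A\otimes R$.*

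**Corollary C.**

(a) *If only finitely many primes are not invertible in $R\subset\mathbb Q$, then every $R$-algebra $A$ with $A^1=0$ has the form $H^*(X;R)/\text{torsion}$.*

(b) *Let $A$ be finitely generated. If $A\otimes\mathbb Q$ embeds in a finite product of algebras $F[t]$, with $F$ finite over $\mathbb Q$ and $F^1=0$, then $A$ is realizable.*

(c) *In particular, every $A$ of finite rank with $A^1=0$ is realizable. So is every finitely generated $A$ that embeds rationally in a monomial ideal ring without generators of degree one.*

Call an ideal of a polynomial ring $\operatorname{Sym}W$ *cylindrical* if it is generated by a proper homogeneous ideal of finite codimension in $\operatorname{Sym}W'$, for some subspace $W'\subset W$.

**Corollary D.** *Let $A$ and $A_1$ be finitely generated and evenly graded.*

(a) *If $A\otimes\mathbb Q$ embeds in $A_1\otimes\mathbb Q$ and $A_1$ is realizable, then so is $A$. In particular, realizability depends only on $A\otimes\mathbb Q$.*

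(b) *Suppose $A\otimes\mathbb Q=\operatorname{Sym}W/I$ with $W$ in degree 2. Then $A$ is realizable if and only if $I$ is a finite intersection of cylindrical ideals.*

(c) *Let $Y\subset\mathbb P^m_{\mathbb Q}$ be a geometrically integral projective variety. Let $A$ be the image of $\mathbb Z[x_0,\dots,x_m]$ in its homogeneous coordinate ring, with $|x_i|=2\delta$. If $A$ is realizable for some $\delta$, then $Y_{\mathbb C}$ is unirational. If $Y$ is unirational over $\mathbb Q$, then $A$ is realizable for all large $\delta$.*

Thus the question of So and Stanley has a negative answer. The ring $\mathbb Z[x,y]/(x^2+y^2)$ with $|x|=|y|=2$ is not realizable, and $\mathbb Z[x,y,z]/(x^3+y^3+z^3)$ is not realizable for any even degree of the generators.

Two features of the theorem in [SS] are absent from these results: the ring section, and generators of degree one. Neither extends even to all rings of finite rank. For the section, see the remark in §5. For degree one we prove the following.

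**Theorem E.** *The ring $A=\mathbb Z\oplus\widetilde H^*(S^1\times\mathbb{CP}^3;\mathbb Z[\sqrt2])$ is not realizable. Moreover, $A\otimes\mathbb Q$ is not the rational cohomology ring of any space.*

**Sources of the methods.** We use the integer-valued polynomial cochains of Ekedahl, Toën and Horel [E, To, H], and weight-graded resolutions as in [HS]. The rescaling in Lemma 3.1 is in the spirit of Lazard [Lz]. Its reduction to classes of low degree adapts the comparison with products of $\mathbb{CP}^\infty$ in [SS]. Corollary D(b) is related to Serre's theorem on Steenrod-invariant ideals [Se]. The quadratic twist in Theorem E was suggested by the irrational resonance varieties in [DPS].

## 2. Cosimplicial models

We write $NM$ for the normalized cochain complex of a cosimplicial abelian group $M$. Tensor, symmetric, exterior and divided powers are taken in each cosimplicial degree.

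Let $E^m\subset\mathbb Z^{m+1}$ be the subgroup with coordinate sum zero. It has basis $f_i=e_i-e_{i-1}$ for $1\le i\le m$, and these groups form a cosimplicial group $E$. Put $E_n=\bigwedge^nE$. Since $E_n^m$ has rank $\binom mn$, the Dold–Kan correspondence shows that $NE_n$ is a single copy of $\mathbb Z$ in degree $n$, generated by $\omega_n=f_1\wedge\dots\wedge f_n$.

For any graded-commutative ring $A$, put
$$D(A)=\bigoplus_wA^w\otimes E_w,\qquad (a\otimes\alpha)(b\otimes\beta)=ab\otimes(\alpha\wedge\beta).$$
This is a cosimplicial commutative ring, graded by the *weight* $w$. Since $\omega_a\smile\omega_b=\omega_{a+b}$, we have $ND(A)=A$ as rings, with zero differential.

### Cells

Let the ground ring $\Lambda$ be $\mathbb Z$ or $\mathbb Z_p$. Let $C_n$ be the cosimplicial group whose normalized complex is $\mathbb Z\xrightarrow{1}\mathbb Z$ in degrees $n,n+1$. There is an exact sequence
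$$0\to E_{n+1}\to C_n\to E_n\to0.$$

Let $c$ be a normalized $(n+1)$-cocycle in a cosimplicial commutative ring $O$. To *attach a cell $v$ of degree $n_v=n$ along $c$* is to form
$$O[v]=O\otimes_{\operatorname{Sym}E_{n+1}}\operatorname{Sym}C_n.$$
Extending a map $\phi:O\to O'$ over $O[v]$ amounts to choosing a normalized cochain with coboundary $\phi(c)$.

Lift the basis elements $f_{i_1}\wedge\dots\wedge f_{i_n}$ of $E_n^m$ to $C_n^m$, and call the lifts the *variables of $v$*. Then $O[v]^m$ is the polynomial ring over $O^m$ on these variables. A cosimplicial structure map acts on a variable by
$$y\longmapsto \ell+g. \tag{2.1}$$
Here $\ell$ is the linear form in the variables of $v$ prescribed by $E_n$, and $g$ is an integral linear combination of images of $c$ under structure maps.

A *cellular ring* is one obtained from the constant ring $\Lambda$ by successively attaching cells. For such a ring, let $B(O)\subset O\otimes\mathbb Q$ be the cosimplicial subring of $\Lambda$-valued polynomials. In each degree it has the $\Lambda$-basis
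$$\binom y\alpha=\prod_i\binom{y_i}{\alpha_i}.$$
A map of cellular rings $O\to O'$ induces $B(O)\to B(O')$. This also holds when $O$ is over $\mathbb Z$ and $O'$ is over $\mathbb Z_p$.

**Lemma 2.1** (cf. [E]). *Let $O$ be obtained from $\mathbb Z$ by attaching a sequence of cells of degrees at least 2, finitely many in each degree. Then $X=\operatorname{Hom}_{\rm rings}(O^\bullet,\mathbb Z)$ has the homotopy type of a simply connected CW complex of finite type, and evaluation gives a ring isomorphism $H^*(B(O))\cong H^*(X;\mathbb Z)$.*

*Proof.* Attaching a cell of degree $n$ replaces $X$ by a principal bundle $X'\to X$ with group $G=\operatorname{Hom}(E_n,\mathbb Z)=K(\mathbb Z,n)$. The tower stabilizes in each simplicial degree. This proves the first assertion and reduces the second to a single attachment $O\to O[v]$. We use the known fact that $B(\operatorname{Sym}E_n)\to C^*(G;\mathbb Z)$ is a quasi-isomorphism ([To, Corollaire 3.4], [H, §4]).

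The Čech nerve of $X'\to X$ has terms $X'\times G^s$. Let $Q_s$ be the quotient of all integral cochains on $X'\times G^s$ by the integer-valued polynomial cochains. In each simplicial degree, $X'\to X$ has a polynomial section. So the augmented Čech complexes of both kinds of cochains are exact. By the inductive hypothesis for $X$, the first-quadrant total complex of $Q_\bullet$ is acyclic.

The Künneth theorem gives $Q_s\simeq Q_0\otimes^{L}C^*(G)^{\otimes s}$. Suppose $H^q(Q_0)$ is the lowest nonzero cohomology group of $Q_0$. Since $G$ is simply connected of finite type, $H^{<q}(Q_s)=0$, and restriction to the diagonal is an isomorphism $H^q(Q_s)\to H^q(Q_0)$. The two projections therefore induce the same map $H^q(Q_0)\to H^q(Q_1)$. Hence the total complex has $q$-th cohomology $H^q(Q_0)\ne0$, a contradiction. So $Q_0$ is acyclic. ∎

Put $\mu(1,j)=j$, and $\mu(n,j)=\max(n,2j)$ for $n\ge2$.

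**Lemma 2.2.** *For any abelian group $M$ and integers $n_i,j_i\ge1$, the cosimplicial group $M\otimes\bigotimes_i\Gamma^{j_i}(E_{n_i})$ has no cohomology below degree $\sum_i\mu(n_i,j_i)$.*

*Proof.* The divided power $\Gamma^j(E_n)$ is dual to the simplicial abelian group $\operatorname{Sym}^jK(\mathbb Z,n)$. By the Dold–Puppe connectivity theorem [DP, §12], the homotopy groups of the latter vanish below degree $j$ if $n=1$, and below $n+2j-2$ if $n\ge2$. Thus $N\Gamma^j(E_n)$ is homotopy equivalent to a complex of free groups in degrees at least $\mu(n,j)$. Apply the Eilenberg–Zilber theorem. ∎

### Weights and models

Give each cell $v$ a positive weight $w_v$, and require its attaching cocycle to be homogeneous of that weight. Then $O=\bigoplus_wO_w$. Suppose there are finitely many cells of each weight, attached in order of nondecreasing weight.

A monomial has a multidegree $(j_v)$, where $j_v$ is its degree in the variables of $v$. Order multidegrees first by the weight $\sum j_vw_v$, and then by $j_v$ at the last cell where they differ. By (2.1), this order defines filtrations of $O$ and $B(O)$ by cosimplicial subgroups. Their successive quotients are, respectively,
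$$\Lambda\otimes\bigotimes_v\operatorname{Sym}^{j_v}(E_{n_v})\qquad\text{and}\qquad\Lambda\otimes\bigotimes_v\Gamma^{j_v}(E_{n_v}).\tag{2.2}$$
For the second formula, note that $\binom y\alpha$ equals $y^\alpha/\alpha!$ plus terms of lower weight.

Let $A$ be a $\Lambda$-algebra with $A^1=0$. A **model** of $A$ is such a ring $O$ together with a weight-preserving map $\varepsilon:O\to D(A)$ whose kernel $J$ is rationally acyclic. Its cells must be of the following two kinds.

* There is one *generator cell* for each element $a$ of a chosen basis of $A^w$, $w\ge2$. It has degree and weight $w$, is attached along $0$, and maps to $a\otimes\omega_w$.
* Every other cell $v$ is a *relation cell*. It satisfies $\varepsilon(v)=0$, $w_v\ge4$ and $n_v\ge w_v/2+1$.

The inequality $n_v\ge w_v/2+1$ thus holds for all cells.

Models are built by induction on weight. Suppose the cells of weight less than $w$ and the generator cells of weight $w$ have been attached. The variables of the latter span a summand that maps isomorphically onto $D(A)_w$. So $J_w$ is isomorphic to the weight $w$ part of the ring generated by the earlier cells.

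Consequently $J_w$ is filtered by the first groups in (2.2), with $2\le\sum j_v\le w/2$. Its rank in cosimplicial degree $m$ is polynomial in $m$, so $NJ_w$ is a bounded complex of finitely generated free modules. Once $j!$ is inverted, $\operatorname{Sym}^jE_n$ is a summand of $E_n^{\otimes j}$ and has cohomology only in degree $jn$. Since $\sum j_vn_v\ge w/2+2$, we obtain
$$H^i(J_w\otimes\kappa)=0\quad\text{for } i<w/2+2,\tag{2.3}$$
where $\kappa=\mathbb Q$, or $\kappa=\mathbb F_p$ with $w<2p$. Attaching relation cells of weight $w$ replaces $NJ_w$ by a mapping cone. We can therefore complete the induction step in either of two ways.

**Rational step.** Choose normalized cocycles in $J_w$ representing a basis of $H^*(J_w\otimes\mathbb Q)$ over $\Lambda\otimes\mathbb Q$. Attach cells along *any nonzero multiples* of them. This makes $J_w$ rationally acyclic.

**Exact step** (for $\Lambda=\mathbb Z_p$ and $w<2p$). By (2.3), there is a quasi-isomorphism $M\to NJ_w$ from a finite free complex concentrated in degrees at least $w/2+2$. Form its cone by attaching one cell for each basis element of $M$, in decreasing order of degree. This makes $J_w$ acyclic.

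In both cases (2.3) gives the required bound on the degrees of the new cells.

Every model has a ring map
$$\lambda:H^*(B(O))\longrightarrow H^*(O\otimes\mathbb Q)\cong A\otimes\mathbb Q.$$
Its kernel is the torsion, because $B(O)\otimes\mathbb Q=O\otimes\mathbb Q$. Its image contains $A$, because of the generator cells. It remains to control the denominators in this image.

## 3. Proof of Theorem B

The first lemma removes the denominators at one prime, in all degrees at once, for an arbitrary $A$ with $A^1=0$.

**Lemma 3.1.** *Let $O$ be a model of $A$ over $\mathbb Z$. Suppose each relation cell of weight $w$ is attached along a cocycle divisible by $p^{w+1}$. Then $\operatorname{im}\lambda\subset A\otimes\mathbb Z_{(p)}$.*

*Proof.* **Step 1: lowering the degrees of the generators.** Write $A=P/I$, where $P$ is the polynomial-exterior algebra on symbols $x_i$ corresponding to the generator cells. Embed $P$ in a polynomial-exterior algebra $P'$ by
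$$x_i\mapsto z_i^{\,r}\ \text{ if }|x_i|=2r,\qquad x_i\mapsto u_iz_i^{\,r}\ \text{ if }|x_i|=2r+1,$$
where $|z_i|=2$ and $|u_i|=1$. The monomials of $P'$ outside $P$ span a complementary $P$-submodule. Hence the map $A\to A'=P'/IP'$ has an additive graded retraction $\rho$. (The ring $A'$ may have torsion and need not be of finite type.)

Construct a cellular ring $O'$ and a map $O\to O'$ as follows. Start with cells $z_i$ and $u_i$, of degree and weight 2 and 1 respectively, attached along zero. Send the generator cells of $O$ to the cup products displayed above. Then attach the relation cells along the images of their attaching cocycles. There is a map $\varepsilon':O'\to D(A')$, compatible with $\varepsilon$, that sends $z_i,u_i$ to the corresponding classes and kills the relation cells.

Give the variables of the $u_i$ *order* 1, and all other variables *order* 2. Write $|\alpha|$ for the resulting order of a monomial $y^\alpha$. Order never exceeds weight.

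**Step 2: a rescaled subring.** Put $B'=B(O')\otimes\mathbb Z_{(p)}$. In each cosimplicial degree, let $S\subset B'$ be the $\mathbb Z_{(p)}$-span of the elements $p^{|\alpha|}\binom y\alpha$. An integer-valued polynomial of order at most $r$ is an integral combination of the $\binom y\alpha$ with $|\alpha|\le r$. So $p^r$ times such a polynomial lies in $S$. In particular, $S$ is a ring.

For a variable of a relation cell, the hypothesis now shows that the term $g$ in (2.1) lies in $pS$. Vandermonde's identity gives
$$p^{2j}\binom{\ell+g}{j}=\sum_{i=0}^j p^{2(j-i)}\binom{\ell}{j-i}\cdot\frac{p^{2i}}{i!}\,g(g-1)\cdots(g-i+1).$$
Since $p^{2i}/i!\in\mathbb Z_{(p)}$, all terms with $i\ge1$ lie in $pS$. For the variables of the other cells, $g=0$.

It follows that $S$ is a cosimplicial subring, and that its structure maps modulo $pS$ are computed from the linear parts $\ell$ alone. In the expansion of $p^{|\alpha|}\binom\ell\alpha$, the terms of order less than $|\alpha|$ also lie in $pS$. Thus $p^{|\alpha|}\binom y\alpha\mapsto y^\alpha/\alpha!$ is a cosimplicial isomorphism
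$$S/pS\cong\mathbb F_p\otimes\bigotimes_{v}\Gamma(E_{n_v}),$$
where $v$ runs over the cells of $O'$. By Lemma 2.2, the part of order $i$ has no cohomology below degree $i$.

**Step 3: choosing representatives.** Put $L_j=B'\cap p^{-j}S$. These cosimplicial subgroups increase with $j$ and exhaust $B'$. The group $L_j$ has basis
$$p^{\max(|\alpha|-j,\,0)}\binom y\alpha.$$
Multiplication by $p^j$ identifies $L_j/L_{j-1}$ with the part of $S/pS$ of order at least $j$. This has no cohomology below degree $j$. Hence $H^q(B'/L_q)=0$, and every class in $H^q(B')$ has a representative in $L_q$.

**Step 4: evaluation.** Let $h\in H^q(B(O))$, and represent its image in $H^q(B')$ by $f\in L_q$. The weight $q$ component of $\varepsilon'(f)$ lies in $(A')^q\otimes\mathbb Q\,\omega_q$. Applying $\rho$ to it gives $\lambda(h)$.

The map $\varepsilon'$ kills the variables of relation cells. It also kills the square of every other variable, since $f_i$ and $f_i\wedge f_j$ have square zero. So $\lambda(h)$ is a sum of elements of $A$, each multiplied by the coefficient in $f$ of a square-free monomial $y^\beta$ of order $q$.

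For $a\ge1$, the polynomial $\binom ya$ has constant term zero and linear coefficient $\pm1/a$. So the coefficient of $y^\beta$ in a basis element of $L_q$ is zero unless $\alpha$ and $\beta$ have the same support. In that case it equals
$$\pm\,p^{|\alpha|-q}\Big/\prod_{\alpha_i>0}\alpha_i.$$
This is $p$-integral, because $|\alpha|-q\ge\sum_{\alpha_i>0}(\alpha_i-1)\ge\sum_{\alpha_i>0}v_p(\alpha_i)$. ∎

The hypothesis of Lemma 3.1 can be imposed at only finitely many primes at once. The other primes are handled by mapping to the following rings.

**Lemma 3.2.** *Let $F$ be a finite $\mathbb Z_p$-algebra with $F^1=0$ and top degree $d$, where $d^2<p$. There are a weighted cellular ring $O'$ over $\mathbb Z_p$ and a weight-preserving map $\varepsilon':O'\to D(F[t])$, with kernel $J'$, such that:*

1. *every element of $F[t]^w$ lifts to a normalized $w$-cocycle of weight $w$;*
2. *$H^*(J'_w)$ is torsion for all $w$, and is zero for $w<2p$;*
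3. *the induced map $H^*(B(O'))\to F[t]\otimes\mathbb Q$ has image in $F[t]$.*

*Proof.* Build a model $O_F$ of $F$, using exact steps in weights below $2p$ and rational steps afterwards. Put $O'=O_F\otimes(\operatorname{Sym}E_2)^{\otimes n}$, and send the new cells to $t_1,\dots,t_n$. Cup products give (1). In particular, $\varepsilon'$ is surjective.

After inverting $j!$, the map $\operatorname{Sym}^jE_2\to E_{2j}$ is a quasi-isomorphism: it is onto in cohomology, and its source is a summand of $E_2^{\otimes j}$. By the Künneth theorem, $\varepsilon'$ is therefore a rational quasi-isomorphism, and a quasi-isomorphism in weights below $2p$. This gives (2).

By Lemma 2.1, $H^*(B(\operatorname{Sym}E_2))=H^*(\mathbb{CP}^\infty;\mathbb Z)$ is polynomial on the tautological class. The Künneth theorem thus reduces (3) to the same statement for $O_F$, in degrees at most $d$.

Suppose a quotient of $B(O_F)$ in (2.2) has cohomology in a degree at most $d$. By Lemma 2.2, $\sum 2j_v\le d$, and $n_v\le d$ whenever $j_v>0$. Its weight then satisfies
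$$\sum j_vw_v\le\sum 2j_vn_v\le d^2.$$
So every class of degree at most $d$ is represented by an element of $B(O_F)$ of weight at most $d^2<p$. Such an element has polynomial degree less than $p$, and hence lies in $O_F$. Its image therefore lies in $F$. ∎

*Proof of Theorem B.* Among the primes not invertible in $R$, call those at which $A$ is parametrized *good*, and the finitely many others *bad*. For each good prime $p$, fix a finite family of maps $\psi:A\to F[t]$ as in the definition. Let $\varepsilon_\psi:O_\psi\to D(F[t])$ be given by Lemma 3.2.

We construct a model $O$ of $A$ together with weight-preserving maps $\tilde\psi:O\to O_\psi$, for all pairs $(p,\psi)$, such that
$$\varepsilon_\psi\tilde\psi=D(\psi)\varepsilon.$$
On generator cells, use Lemma 3.2(1).

Now let $c\in J_w$ be one of the cocycles chosen in a rational step. Each $\tilde\psi(c)$ is a cocycle of weight $w$ in $\ker\varepsilon_\psi$. By Lemma 3.2(2), its class there is torsion, and is zero if $2p>w$. Only finitely many pairs $(p,\psi)$ have $2p\le w$. So there is an integer $\nu>0$ that kills all these classes and is divisible by $p^{w+1}$ for every bad prime $p$. Attach the cell along $\nu c$. Extend each $\tilde\psi$ by a normalized cochain of weight $w$ in $\ker\varepsilon_\psi$ with coboundary $\nu\tilde\psi(c)$. This completes the construction.

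Let $h\in H^*(B(O))$. By Lemma 3.1, $\lambda(h)$ is integral at each bad prime. At a good prime $p$, Lemma 3.2(3) shows that $\psi(\lambda(h))\in F[t]$ for every $\psi$ in the family.

Suppose $\lambda(h)=a/(p^jr)$ with $j\ge1$, $p\nmid r$ and $a\in A\setminus pA$. Then every $\psi(a)$ is divisible by $p$, contradicting joint injectivity modulo $p$. So $\lambda(h)$ is integral at the good primes too.

Therefore $A\subset\operatorname{im}\lambda\subset A\otimes R$. The space $X$ of Lemma 2.1 has $H^*(X;\mathbb Z)/\text{torsion}\cong\operatorname{im}\lambda$. Since $X$ has finite type, tensoring with $R$ proves the theorem. ∎

## 4. Proof of Theorem A

Theorem B gives (4)⇒(2), and (2)⇒(1) is trivial.

For (1)⇒(3), choose a finite presentation of $A$ and lift the generators to $H^*(X;\mathbb Z)$. The relations evaluate to torsion classes, all killed by some integer $\nu>0$. For $p\nmid\nu$ we obtain a ring map $A/p\to H^*(X;\mathbb Z)/p$. It is a section of the projection to $A/p$, so it is injective. Finally, $H^*(X;\mathbb Z)/p$ embeds in the unstable algebra $H^*(X;\mathbb F_p)$.

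It remains to prove (3)⇒(4). We use the following facts about unstable modules [La; Sc, Chapters 3 and 6; HLS]. Here $V$ runs over the finite elementary abelian $p$-groups, and $H^*V=H^*(BV;\mathbb F_p)$.

* The functor $H^*V\otimes-$ has an exact left adjoint $T_V$. If $H$ is an unstable algebra, so is $T_VH$, and the unit $H\to H^*V\otimes T_VH$ is a ring map.
* If $T_VM$ vanishes in degrees below $l$ for every $V$, then $M$ belongs to $\mathcal Nil_l$, the smallest localizing subcategory containing all $l$-fold suspensions.

For a map $\psi$ with values in $F[t]$, write $\psi_0$ for its reduction modulo $F^{>0}$.

**Lemma 4.1.** *Let $p$ be odd and let $H$ be an unstable algebra. Let $a\in H^{2e}$, and let $s$ be homogeneous of even degree with $as^j\ne0$ for all $j\ge0$. Then there are a connected, evenly graded, commutative $\mathbb F_p$-algebra $G$ with $G^{>2e}=0$ and a graded ring map $\psi:H^{\rm even}\to G[t]$ such that $\psi(a)\ne0$ and $\psi_0(s)\ne0$.*

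*Proof.* On elements of even degree, put $\mathcal P_ex=\mathcal P^{|x|/2-e}x$, where negative Steenrod powers are zero. By instability, $\mathcal P_e$ vanishes on $(2e+1)$-fold suspensions. Local nilpotence of $\mathcal P_e$ is preserved by submodules, quotients, extensions and direct sums. So it holds on every module in $\mathcal Nil_{2e+1}$.

Let $q>2e$ be a power of $p$. We have $\mathcal P^ia=0$ for $i>e$, and $\mathcal P^i(s^q)=0$ unless $q\mid i$. The Cartan formula gives
$$\mathcal P_e(as^q)=as^{pq}.$$
Iterating, we see that no power of $\mathcal P_e$ kills $as^q$.

Let $\bar T_V$ be the quotient of $T_VH$ by its elements of degree greater than $2e$. Let $M$ be the kernel of $H\to\prod_VH^*V\otimes\bar T_V$. By adjunction, $T_VM\to\bar T_V$ is zero. By exactness, $T_VM$ therefore vanishes in degrees at most $2e$. So $M\in\mathcal Nil_{2e+1}$, and $as^q\notin M$.

Choose $V$ for which $as^q$ has nonzero image. This image stays nonzero after localizing at some maximal ideal of $\bar T_V^0$. The ring $\bar T_V^0$ satisfies $x^p=x$, so its local rings are all $\mathbb F_p$. The resulting localization $G'$ of $\bar T_V$ is therefore connected.

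Write $H^*V=\mathbb F_p[t]\otimes\bigwedge(u_1,\dots,u_n)$, and let $G''$ be the even part of $\bigwedge(u_1,\dots,u_n)\otimes G'$. We have obtained $\psi:H^{\rm even}\to G''[t]$ with $\psi(as^q)\ne0$. Every element of positive degree in $G''$ has zero $q$-th power. Hence $\psi(s)^q=\psi_0(s)^q$, and $\psi_0(s)\ne0$.

Finally, let $G$ be the quotient of $G''$ by the degrees above $2e$. This does not affect $\psi(a)$ or $\psi_0$. ∎

Now let $A$ be evenly graded, with generators $x_1,\dots,x_m$ of positive degrees at most $2\delta$. We bound the size of the target independently of $p$. The reduction in the number of variables follows the idea of the faithful homomorphisms in [BMS].

**Lemma 4.2.** *Suppose $p>\max(2,\delta^m,m\delta,e)$ and $A/p$ embeds in an unstable algebra. Let $a\in(A/p)^{2e}$, and let $\mathfrak p$ be a homogeneous prime containing $\operatorname{Ann}(a)$. Then there is a graded ring map*
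$$\psi:A/p\to F[t_1,\dots,t_{m+2}]$$
*with $\psi(a)\ne0$ and $\ker\psi_0\subset\mathfrak p$. Here $F$ is an evenly graded $\mathbb F_p$-algebra, $F^{>2e}=0$, and $\dim F$ is bounded in terms of $m,\delta,e$.*

*Proof.* There are only finitely many graded ring maps $A/p\to\mathbb F_p[t_1,\dots,t_{m+2}]$. For each one whose kernel is not contained in $\mathfrak p$, choose a homogeneous element of that kernel outside $\mathfrak p$. Let $s$ be the product of these elements. Then $s\notin\mathfrak p$, so $as^j\ne0$ for all $j$.

Lemma 4.1 gives $\psi:A/p\to G[t_1,\dots,t_n]$ with $\psi(a)\ne0$ and $\psi_0(s)\ne0$. Let $r\le m$ be the transcendence degree of the polynomials $\psi_0(x_i)$. They have polynomial degree at most $\delta$, and $p>\delta^r$. By the Jacobian criterion [BMS, §2.2], their Jacobian matrix has rank $r$.

Choose a nonzero $r\times r$ minor. Its degree is less than $p$, so it is nonzero at some $b\in\mathbb F_p^n$. Likewise $\psi(a)$, which has degree at most $e<p$ in $t$, is nonzero at some $b'\in\mathbb F_p^n$.

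Pull back along a linear map $\mathbb F_p^{m+2}\to\mathbb F_p^n$ whose image contains $b$, $b'$, and the $r$ coordinate vectors used in the minor. The image of $a$ stays nonzero, and the Jacobian still has rank $r$. The new image of $\psi_0$ is thus a quotient domain of the old one with the same transcendence degree. So $\ker\psi_0$ is unchanged. It does not contain $s$, so it is contained in $\mathfrak p$ by the choice of $s$.

Let $F\subset G$ be generated by the coefficients of the new $\psi(x_i)$. Their number is bounded, and $F$ is connected and vanishes above degree $2e$. This bounds $\dim F$. ∎

**Proposition 4.3.** *Suppose $A$ satisfies (3). Let $\mathcal U$ be a nonprincipal ultrafilter on the primes, and let $K=\prod_{\mathcal U}\mathbb F_p$, a field of characteristic zero. Then $A_K=A\otimes K$ embeds in a finite product of algebras $F[t]$, with each $F$ finite and evenly graded over $K$.*

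*Proof.* Let $a\in A_K$ be homogeneous with prime annihilator $\mathfrak p$. We first find $\psi:A_K\to F[t]$ with $\psi(a)\ne0$ and $\ker\psi_0\subset\mathfrak p$.

By van den Dries and Schmidt [DS, §§1–2], the ring $A^\#=\prod_{\mathcal U}A/p$ is faithfully flat over $A_K$, and prime ideals of $A_K$ extend to prime ideals of $A^\#$. So $\mathfrak pA^\#$ is prime, is the annihilator of $a$ in $A^\#$, and meets $A_K$ in $\mathfrak p$.

Choose homogeneous representatives of $a$ and of a finite set of generators of $\mathfrak p$. They give elements $a_p$ and ideals $\mathfrak p_p$ of $A/p$. By Łoś's theorem, $\mathfrak p_p=\operatorname{Ann}(a_p)$ is prime for $\mathcal U$-almost all $p$. Apply Lemma 4.2 at these primes. The bounds are uniform, so the ultraproduct of the resulting maps restricts to a map $\psi:A_K\to F[t]$ with $F$ finite. It has the two required properties.

If $s\notin\mathfrak p$, then $\psi_0(s)\ne0$. Considering the component of lowest degree in $F$ shows that $\psi(s)$ is not a zero divisor. Hence
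$$\psi(sa)\ne0\quad\text{for all } s\notin\mathfrak p.\tag{4.1}$$

Among all finite families of maps of the required form, choose one whose joint kernel $\mathfrak a$ has minimal support in the noetherian space $\operatorname{Spec}A_K$. Suppose $\mathfrak a\ne0$, and let $\mathfrak p$ be a minimal prime of its support. Then $\mathfrak a_{\mathfrak p}$ has finite length, and $\mathfrak p=\operatorname{Ann}(a)$ for some homogeneous $a\in\mathfrak a$.

By (4.1), adding one map to the family decreases this length. After finitely many repetitions, $\mathfrak p$ leaves the support. This contradicts minimality, so $\mathfrak a=0$. ∎

We use generic freeness in the following form [HR, Lemma 8.1]. Let $R$ be a noetherian domain and $S\to T$ a map of finitely generated commutative $R$-algebras. Then the quotient of a finite $T$-module by a finite $S$-submodule becomes $R$-free after inverting one nonzero element of $R$.

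**Lemma 4.4.** *Let $A$ be finitely generated, not necessarily evenly graded, and let $K$ be a field of characteristic zero. Suppose $A\otimes K$ embeds in a finite product of algebras $F[t]$, with $F$ finite over $K$ and $F^1=0$. Then there is a finitely generated subring $R\subset K$ such that $A$ is parametrized at every sufficiently large prime $p$ admitting a ring map $R\to\mathbb F_p$.*

*Proof.* Choose homogeneous bases of the algebras $F$. Let $R$ be generated by their structure constants and by the coefficients of the images of the generators of $A$. We obtain an injection
$$A\otimes R\to\prod F_R[t].$$
Each side is a finite module over its even part, which is a finitely generated commutative $R$-algebra. By generic freeness and generic smoothness, after inverting one element we may assume that the cokernel is $R$-free and that $R$ is smooth over $\mathbb Z$.

The map is then injective after every base change. By smoothness, every map $R\to\mathbb F_p$ lifts to a map $R\to\mathbb Z_p$. Base change along this lift gives a parametrization as soon as $p$ exceeds the squares of the top degrees of the algebras $F$. ∎

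*Proof of (3)⇒(4).* Suppose $A$ fails to be parametrized at infinitely many primes. Choose a nonprincipal ultrafilter $\mathcal U$ containing that set of primes. Proposition 4.3 and Lemma 4.4 give a ring $R\subset\prod_{\mathcal U}\mathbb F_p$. Since $R$ is finitely presented, it maps to $\mathbb F_p$ for $\mathcal U$-almost all $p$. So $A$ is parametrized at $\mathcal U$-almost all primes, a contradiction. This proves Theorem A. ∎

## 5. Proofs of the corollaries

*Proof of Corollary C.* (a) Let $A_0\subset A$ be the subring generated by $R$-bases of the $A^w$, $w>0$. It is finitely generated and free over $\mathbb Z$ in each degree, and $A_0\otimes R=A$. The parametrization hypothesis of Theorem B is vacuous for $A_0$.

(b) Apply Lemma 4.4 with $K=\mathbb Q$, and then Theorem B.

(c) For finite rank, take $F=A\otimes\mathbb Q$. For the second statement, a monomial ideal is a finite intersection of ideals generated by powers of variables. The quotient by such an ideal is the tensor product of a finite algebra $F$ and a polynomial ring. It embeds in $F[t]$ by sending the polynomial generators to powers of distinct $t_i$. Now apply (b). ∎

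*Proof of Corollary D.* (a) By generic freeness, $A/p$ embeds in $A_1/p$ for almost all $p$. Use condition (3) of Theorem A.

(b) The quotient by a cylindrical ideal has the form $F[t]$. So the condition is sufficient by Corollary C(b).

Conversely, suppose $A$ is realizable. Take $K$ and maps $\psi_i:A_K\to F_i[t]$ as in Proposition 4.3. Let $W_i\subset W_K$ be the kernel of $(\psi_i)_0$ on $W_K$. A basis of a complement of $W_i$ maps to part of a polynomial coordinate system of $F_i[t]$ over $F_i$. Hence the kernel $I_i$ of $\operatorname{Sym}W_K\to F_i[t]$ is generated by $\ker(\operatorname{Sym}W_i\to F_i)$. It is cylindrical and primary to $(W_i)$.

Discard redundant terms in $I_K=\bigcap I_i$. The ideals $(W_i)$ are then exactly the associated primes, and this remains true over $\overline K$. Thus the associated primes of $I_{\overline{\mathbb Q}}$ are generated by linear subspaces.

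The fields of definition of these subspaces generate a Galois number field. This field is independent of $\mathcal U$ and embeds in $K$. Since $\mathcal U$ is arbitrary, almost all primes split completely in it. By Chebotarev's theorem it is $\mathbb Q$. So each $W_i$ is defined over $\mathbb Q$, and we now regard it as a subspace of $W$.

Choose a complement of $W_i$ in $W$. Expand the homogeneous elements of $I$ as polynomials in this complement, with coefficients in $\operatorname{Sym}W_i$. Let $I_i'$ be generated by these coefficients and by $\operatorname{Sym}^rW_i$, for $r$ large. Then $I_i'$ is cylindrical, $I\subset I_i'$, and $(I_i')_K\subset I_i$. Hence $I=\bigcap I_i'$.

(c) If $A$ is realizable, apply Proposition 4.3. The map $A_K\to\prod K[t]$ has nilpotent kernel, and $A_K$ is a domain. So one of the maps $A_K\to K[t]$ is injective. It defines a dominant rational map from a projective space to $Y_K$. This map is defined over a finitely generated subfield of $K$, which embeds in $\mathbb C$.

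Conversely, a dominant rational map over $\mathbb Q$ can be given by forms of any sufficiently large degree $\delta$, by multiplying all of them by a power of $t_1$. These forms embed $A\otimes\mathbb Q$ in $\mathbb Q[t]$. Apply Corollary C(b). ∎

**Remark (no ring section in general).** Let $A$ be the quotient of $\mathbb Z[x,y]/(x^2+y^2)$, with $|x|=|y|=2$, by all elements of degree above 8. It is realizable by Corollary C. A ring section $A\to H^*(X;\mathbb Z)$ would give
$$0=\mathcal P^1(x^2+y^2)=2(x^4+y^4)=4x^4\quad\text{in }H^8(X;\mathbb F_3).$$
This would force $x^4\in3A$. But $x^4,x^3y$ is a basis of $A^8$.

## 6. Proof of Theorem E

Put $k=\mathbb Q(\sqrt2)$. Since $\mathbb Z[\sqrt2]\otimes k\cong k\times k$, we have
$$A\otimes k\cong k[u,u']\otimes\textstyle\bigwedge(v,v')\big/(u^4,\ u'^4,\ uu',\ uv',\ u'v,\ vv'),$$
where $|u|=|u'|=2$ and $|v|=|v'|=1$. Galois conjugation exchanges the two factors. So we may take $v=\alpha+\sqrt2\beta$ and $v'=\alpha-\sqrt2\beta$ with $\alpha,\beta\in A^1$.

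Suppose that either $H^*(X;\mathbb Z)/\text{torsion}\cong A$ or $H^*(X;\mathbb Q)\cong A\otimes\mathbb Q$. In the first case let $C=C^*(X;\mathbb Z)\otimes k$, and in the second let $C=C^*(X;k)$. In both cases $C$ is a subalgebra of the singular cochains with values in $k$. It is closed under pointwise products and pullback along faces, and $H^*(C)=A\otimes k$.

A class in $H^*(C)$ that vanishes on all integral cycles is zero. In the second case this is the universal coefficient theorem. In the first case, the group $\operatorname{Ext}(H_{n-1}X,\mathbb Z)$ is cotorsion [F, §54], so it maps to zero in the free group $A^n$. Hence $A^n$ embeds in $\operatorname{Hom}(H_nX,\mathbb Z)$, which gives the claim.

Represent $\alpha$ and $\beta$ by rational cocycles in $C$, denoted by the same letters. Put $\eta=\alpha-\sqrt2\beta$ and $\theta=\alpha+\sqrt2\beta$. For a simplex $\sigma$, let $\eta_{ij}$ be the value of $\eta$ on its edge $ij$. For $r\in\mathbb Z$, define a differential on cochains with values in $k((y))$ by
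$$(d_rf)(\sigma)=e^{ry\eta_{01}}f(\partial_0\sigma)+\sum_{i\ge1}(-1)^if(\partial_i\sigma).$$
For $f$ of degree $i$ and twist $r$, and $g$ of twist $r'$, put
$$(f\cdot g)(\sigma)=f(\sigma|_{[0,i]})\,e^{r'y\eta_{0i}}\,g(\sigma|_{[i,n]}),\qquad n=\dim\sigma.$$
These are the usual differential and cup product for local coefficients. They satisfy
$$d_{r+r'}(f\cdot g)=d_rf\cdot g+(-1)^if\cdot d_{r'}g,$$
and they preserve $C[[y]]$. The operator $d_0$ is the ordinary coboundary.

**Step 1: there is $U\in C^2[[y]]$ with $d_1U=0$ whose constant term $U_0$ represents $u$.** Start with a cocycle $U_0$ representing $u$. Suppose we have reached
$$d_1U=y^jo+O(y^{j+1}),\qquad j\ge1.$$
Then $o$ is an ordinary cocycle. If $j=1$, then $[o]=v'u=0$, and subtracting $yh$ from $U$, where $d_0h=o$, removes this term.

Let $j\ge2$. The cochain $U(ry)$ has twist $r$, and $d_rU(ry)=r^jy^jo+O(y^{j+1})$. The product $U(y)\cdot U(y)\cdot U(-2y)$ has twist zero. The coefficient of $y^j$ in its coboundary gives
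$$\bigl(2+(-2)^j\bigr)[o]\,u^2=0.$$
The scalar is nonzero. The group $H^3(C)$ has basis $vu,\ v'u'$, and $vu^3\ne0$. So $[o]$ is a multiple of $v'u'$.

Write $o=\eta\smile g+d_0h$ with $g$ a cocycle. Replacing $U$ by $U-y^{j-1}g-y^jh$ removes the term $y^jo$ and keeps $U_0$. These corrections converge $y$-adically, which proves the claim.

**Step 2: a discontinuous derivation.** The series $e^y$ and $e^{-\sqrt2y}$ are algebraically independent over $k$. Derivations extend along field extensions in characteristic zero. So there is a $k$-linear derivation $\mathcal D$ of $k((y))$ with
$$\mathcal De^y=e^y,\qquad \mathcal De^{-\sqrt2y}=\sqrt2\,e^{-\sqrt2y}.$$
For all rational $a,b$ it satisfies
$$\mathcal De^{(a-\sqrt2b)y}=(a+\sqrt2b)\,e^{(a-\sqrt2b)y}.$$

Apply $\mathcal D$ to the equation $d_1U=0$, one simplex at a time. This gives $\theta\cdot U=-d_1(\mathcal DU)$, where $\theta$ has twist zero. Since $d_{-1}U(-y)=0$, it follows that
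$$\theta\cdot U(y)\cdot U(-y)=-d_0\bigl(\mathcal DU\cdot U(-y)\bigr).$$

The right side is an ordinary coboundary, so it vanishes on every integral cycle. The left side takes values in $k[[y]]$. Its constant term $\theta\smile U_0\smile U_0$ therefore vanishes on every integral cycle as well. Hence $vu^2=0$ in $A\otimes k$, which is false. This proves Theorem E. ∎
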